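\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\tp}{tp}
\newcommand{\bfT}{\mathbf T}
\newcommand{\bt}{\mathbf t}
\newcommand{\bs}{\mathbf s}
\newcommand{\bSigma}{\mathbf\Sigma}
\newcommand{\bPi}{\mathbf\Pi}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\rs}{\restriction}
\newcommand{\e}{\varepsilon}
\newcommand{\oo}{\omega^{\omega}}
\newcommand{\bom}{\overline{\omega}}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\title{A short proof of the Farah--Magidor theorem on omitting types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Farah and Magidor proved that in the logic of metric structures the set of omissible partial types can be $\bPi^1_1$-complete for a complete theory and $\bSigma^1_2$-complete for an incomplete one. We derive both results from one example: disjoint copies of the Baire space, equipped with unary predicates. Omissibility over its theory reduces to the density of a set of reals. Our $\bSigma^1_2$ example is a complete theory, and this answers a question of Farah and Magidor. Their counterexamples to simultaneous and generic omission of types follow in a few lines each.
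\end{abstract}

\maketitle

By the classical Omitting Types Theorem, a type over a countable complete first-order theory can be omitted exactly when it is not principal, and countably many such types can be omitted at once. The same is true of complete types in the logic of metric structures (\cite[\S 12]{BYBHU}, \cite{Hart}). Partial types behave differently, because a realization can appear when a model is metrically completed. Following examples of Ben Yaacov and Bice (see the introduction to \cite{FM}), Farah and Magidor showed that no simple criterion for omitting partial types exists. Their main result is \cite[Theorem~1]{FM}, and we prove it in the following stronger form.

\begin{theorem}\label{T.main}
There are complete theories $\bfT_0$ and $\bfT_1$ and a separable structure $M$, all in a countable language, such that the following hold for every $n\geq 1$.
\begin{enumerate}
\item\label{I.1} The $n$-types omissible in a model of $\bfT_0$ form a $\bPi^1_1$-complete set.
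\item\label{I.2} The $n$-types omissible in a model of $\bfT_1$ form a $\bSigma^1_2$-complete set.
\item\label{I.3} The $n$-types omitted in $M$ form a $\bPi^1_1$-complete set.
\end{enumerate}
The same therefore holds when types of all arities are taken together.
\end{theorem}

\begin{proof}
See Theorem~\ref{T.Pi} for \eqref{I.1} and \eqref{I.3}, and Theorem~\ref{T.Sigma} for \eqref{I.2}.
\end{proof}

The theory used for \eqref{I.2} in \cite{FM} is incomplete, and \cite[Question~8.1]{FM} asks whether a complete one exists. We know of no earlier answer. The theory $\bfT_1$ also yields \cite[Theorems~2--4]{FM}, which we restate as follows.

\begin{theorem}\label{T.sim}
Over the complete theory $\bfT_1$ there are
\begin{enumerate}
\item two $1$-types which can be omitted separately but not together, and
\item a sequence of $1$-types which cannot all be omitted together, although any finitely many of them can.
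\end{enumerate}
\end{theorem}

\begin{proof} See \S\ref{S.cosets}. \end{proof}

\begin{theorem}\label{T.gen}
Some $1$-type omissible in a model of $\bfT_1$ is realized in every sufficiently generic model for the forcing $\bbP_{\bfT_1}$.
\end{theorem}

\begin{proof} See \S\ref{S.generic}. \end{proof}

We keep the basic idea of \cite{FM}: metric completeness forces a model of the theory of the Baire space to contain every branch of $\omega^{<\omega}$. In \cite[\S 3]{FM} the Baire space is expanded by sorts for spaces of trees. The $\bSigma^1_2$ example also uses a constant about which the theory is silent, a function and an auxiliary type that exclude nonstandard models, and a pairing operation on types. The results on simultaneous omission come from a separate and much longer construction with coloured trees (\cite[\S 7]{FM}).

None of this is needed below. A tree is written directly into a quantifier-free $1$-type, and nonstandard elements are left alone. The role of the constant is played by the `colours' of the copies of the Baire space. A complete theory can require the colours to be dense in $2^\omega$ without specifying any of them, and a $\bSigma^1_2$ statement can be arranged to have a dense set of witnesses whenever it has one.

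The other ingredients are familiar. The colours come from the textbook theory of independent unary predicates. Elementary equivalence is checked on finite reducts, as in \cite[\S 1.4]{FM}. The passage from trees to compact sets is a variant of the usual proof of Hurewicz's theorem that the compact sets of rationals form a $\bPi^1_1$-complete set (see \cite[\S\S 27, 33]{Ke}). No result of \cite{FM} is used in the proofs.

\section{Preliminaries}

We use the framework of \cite{BYBHU}, so structures are complete metric spaces of diameter at most $1$ and formulas take values in $[0,1]$. From model theory we need only compactness, the downward L\"owenheim--Skolem theorem and the Tarski--Vaught test.

\subsection{Spaces of types}
For a theory $\bfT$ in a countable language, $S_n(\bfT)$ is the compact metrizable space of complete $n$-types with the logic topology, and $\varphi^p$ is the value of a formula $\varphi$ at $p\in S_n(\bfT)$. If $\bfT$ is complete then it decides every sentence $\inf_{\bar v}\varphi$, so the types realized in any one model are dense in $S_n(\bfT)$.

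An \emph{$n$-type} is a set of conditions $\varphi(v_0,\dots,v_{n-1})=0$ consistent with $\bfT$. It is identified with the closed set of its completions. As in \cite{FM}, the space $S_n^-(\bfT)$ of $n$-types is thus the space of nonempty closed subsets of $S_n(\bfT)$, topologized by the Hausdorff metric. A type is \emph{omissible} if some model of $\bfT$ omits it.

\subsection{Two-valued formulas}\label{S.transfer}
Suppose $M\equiv N$. A formula $\beta$ that takes only the values $0$ and $1$ in $M$ does so in $N$ as well, since this is expressed by $\sup_{\bar v}\min(\beta,1-\beta)=0$. We call such a formula \emph{two-valued} and say that it \emph{holds} where its value is $1$. On two-valued formulas the operations $1-\beta$, $\min$ and $\sup_w$ act as $\neg$, $\wedge$ and $\exists w$. Hence every classical first-order statement built from two-valued formulas transfers from $M$ to $N$.

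\subsection{Pointclasses}
A set in a pointclass $\Gamma$ is \emph{$\Gamma$-complete} if every $\Gamma$ subset of $\oo$ is its preimage under a continuous map. We use the following standard facts (\cite[14.4 and \S 25.A]{Ke}). The classes $\bSigma^1_1$ and $\bPi^1_1$ are closed under countable unions, countable intersections and Borel preimages. A subset of a Polish space $Y$ is $\bSigma^1_1$ if and only if it is the projection of a closed subset of $Y\times\oo$. The $\bSigma^1_2$ sets are by definition the projections of $\bPi^1_1$ sets.

\section{Coloured Baire spaces}\label{S.model}

Throughout this section $Z$ is a nonempty closed subset of $2^\omega$. We will need only the cases where $Z$ is a singleton and where $Z=2^\omega$.

\subsection{The models $M_D$ and the theory $\bfT_Z$}
The language $L$ consists of unary predicates $U_i$ and $V_{i,j}$, for $i,j\in\omega$, where $U_i$ is $1$-Lipschitz and $V_{i,j}$ is $2^{i+1}$-Lipschitz. Let $L_n=\{U_i,V_{i,j}: i,j<n\}$.

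For a countable dense $D\subseteq Z$, the structure $M_D$ has universe $D\times\oo$. The distance between distinct points is
\[
d((c,x),(c',x'))=
\begin{cases}
1 & \text{if } c\neq c',\\
2^{-m-1} & \text{if $c=c'$ and $m=\min\{i: x(i)\neq x'(i)\}$.}
\end{cases}
\]
The predicates are two-valued: $U_i$ holds at $(c,x)$ when $c(i)=1$, and $V_{i,j}$ holds at $(c,x)$ when $x(i)=j$. The metric is complete and separable, and the predicates have the required Lipschitz constants.

Let $\bom=\omega\cup\{\infty\}$ be the one-point compactification of $\omega$. For $(c,x)\in 2^\omega\times\bom^\omega$ put
\[
\pi_n(c,x)=\bigl(c\rs n,\ \langle\min(x(i),n): i<n\rangle\bigr).
\]
The fibres of $\pi_n$ form a finite clopen partition of $2^\omega\times\bom^\omega$ whose mesh, in any compatible metric, tends to $0$. For $a\in M_D$, specifying $\pi_n(a)$ is the same as specifying which predicates of $L_n$ hold at $a$.

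\begin{lemma}\label{L.iso}
Suppose $D$ and $D'$ are countable dense subsets of $Z$, $a\in M_D$, $a'\in M_{D'}$, and $\pi_n(a)=\pi_n(a')$. Then some isomorphism between the $L_n$-reducts of $M_D$ and $M_{D'}$ sends $a$ to $a'$.
\end{lemma}

\begin{proof}
Write $a=(c,x)$ and $a'=(c',x')$. For $u\in 2^n$ consider the set $\{e\in Z: e\rs n=u\}$. If it is finite, then both $D$ and $D'$ include it. Otherwise both meet it in a countably infinite set. So there is a bijection $g\colon D\to D'$ that preserves the first $n$ digits and sends $c$ to $c'$.

Let $\sigma_i$ be the permutation of $\omega$ that exchanges $x(i)$ with $x'(i)$ and moves nothing else. If $i<n$, then $x(i)$ and $x'(i)$ are equal or both at least $n$, so $\sigma_i$ fixes every $j<n$. The required isomorphism is
\[
(e,y)\mapsto \bigl(g(e),\langle\sigma_i(y(i)): i\in\omega\rangle\bigr).\qedhere
\]
\end{proof}

By density, a pair $a,a'$ as in the lemma exists for every $n$. Every sentence belongs to some $L_n$, so all the structures $M_D$ have the same complete theory. We denote it by $\bfT_Z$.

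\subsection{Labels}
Suppose $N\models\bfT_Z$ and $a\in N$. By \S\ref{S.transfer} the predicates are two-valued in $N$, and for each $i$ at most one $V_{i,j}$ holds at $a$. The \emph{label} of $a$ is the point $(c,x)\in 2^\omega\times\bom^\omega$ given by
\[
c(i)=U_i(a),\qquad
x(i)=\begin{cases} j&\text{if $V_{i,j}$ holds at $a$,}\\ \infty&\text{if there is no such $j$,}\end{cases}
\]
and $c$ is the \emph{colour} of $a$. Each element of $M_D$ is its own label.

\begin{lemma}\label{L.label}
The map $\lambda$ that sends $\tp(a)$ to the label of $a$ is a homeomorphism from $S_1(\bfT_Z)$ onto $Z\times\bom^\omega$.
\end{lemma}

\begin{proof}
Each $\pi_n\circ\lambda$ is locally constant, so $\lambda$ is continuous. The types realized in $M_D$ are dense in the compact space $S_1(\bfT_Z)$. Hence the range of $\lambda$ is the closure of $D\times\oo$, which is $Z\times\bom^\omega$.

It remains to see that $\lambda$ is injective. Suppose $\lambda(p)=\lambda(q)$ and let $\varphi(v)$ be an $L_n$-formula. Let $\beta(v)$ be the two-valued formula saying that the predicates of $L_n$ take the values prescribed by $p$. By Lemma~\ref{L.iso}, $\varphi$ has a constant value $r$ on the set defined by $\beta$ in $M_D$. Therefore
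\[
\bfT_Z\models \sup_v\min(\beta(v),|\varphi(v)-r|)=0.
\]
Since $\beta^p=\beta^q=1$, we get $\varphi^p=r=\varphi^q$.
\end{proof}

From now on we identify $S_1(\bfT_Z)$ with $Z\times\bom^\omega$. In particular, the colours occurring in any model of $\bfT_Z$ are dense in $Z$. For $s\in\omega^k$, let $V_s$ be the conjunction of $V_{i,s(i)}$ for $i<k$.

\begin{lemma}\label{L.branch}
If $N\models\bfT_Z$ has an element of colour $c$, then it has an element with label $(c,x)$ for every $x\in\oo$.
\end{lemma}

\begin{proof}
No distance in $M_D$, and hence none in $N$, lies strictly between $2^{-k-1}$ and $2^{-k}$. So the relation $d(v,w)<2^{-k}$ is defined in both structures by the same two-valued formula. For $s\in\omega^k$ the following statement is true in $M_D$, and by \S\ref{S.transfer} it is true in $N$.
\begin{quote}
For every $v$ there is $w$ such that $d(v,w)<1$ and $V_s(w)$ holds, and any two such $w$ are at distance less than $2^{-k}$.
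\end{quote}
Let $a\in N$ have colour $c$. For each $k$ choose $b_k$ such that $d(a,b_k)<1$ and $V_{x\rs k}(b_k)$ holds. Then $d(b_k,b_l)<2^{-k}$ for $l\geq k$, so $b=\lim_k b_k$ exists. Every $b_k$ has colour $c$, because the $U_i$ are two-valued and $1$-Lipschitz. By continuity of the predicates, $b$ has label $(c,x)$.
\end{proof}

\subsection{Trees and the types $\bt_R$}
Let $\cT$ be the space of nonempty trees on $2\times\omega$ with the product topology. A member of $\cT$ is a subset of $\bigcup_k(2^k\times\omega^k)$ closed under initial segments. For $R\in\cT$ let
\begin{align*}
A_R&=\{c\in 2^\omega: (\exists x\in\oo)(\forall k)\ (c\rs k,x\rs k)\in R\},\\
\bt_R&=\{(c,x)\in Z\times\bom^\omega: (\forall k)\ (x\rs k\in\omega^k\rightarrow (c\rs k,x\rs k)\in R)\}.
\end{align*}
Every $\bSigma^1_1$ subset of $2^\omega$ has the form $A_R$. The set $\bt_R$ is closed and includes $Z\times\{\infty\}^\omega$, so it is a $1$-type over $\bfT_Z$. It says, for each $(u,s)\notin R$, that the label of $v$ does not begin with $(u,s)$.

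\begin{lemma}\label{L.cont}
The map $R\mapsto\bt_R$ from $\cT$ to $S_1^-(\bfT_Z)$ is continuous.
\end{lemma}

\begin{proof}
Suppose $R$ and $R'$ agree on the finitely many pairs $(u,s)$ with $s\in n^{\leq n}$. It suffices to show that $\pi_n[\bt_R]=\pi_n[\bt_{R'}]$. Given $(c,x)\in\bt_R$, let $x'(i)=x(i)$ if $i<n$ and $x(i)<n$, and let $x'(i)=\infty$ otherwise. Then $\pi_n(c,x')=\pi_n(c,x)$. Whenever $x'\rs k\in\omega^k$ we have $x'\rs k=x\rs k\in n^{\leq n}$, so $(c\rs k,x'\rs k)$ belongs to $R$ and hence to $R'$. Thus $(c,x')\in\bt_{R'}$. The other inclusion is symmetric.
\end{proof}

\begin{thm}\label{T.criterion}
For any family of trees $R_i\in\cT$, $i\in I$, the following are equivalent.
\begin{enumerate}
\item Some model of $\bfT_Z$ omits every $\bt_{R_i}$.
\item The set $Z\setminus\bigcup_{i} A_{R_i}$ is dense in $Z$.
\end{enumerate}
\end{thm}

\begin{proof}
For $c\in Z$, we have $c\in A_R$ if and only if $(c,x)\in\bt_R$ for some $x\in\oo$.

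If $N$ omits every $\bt_{R_i}$, then by Lemma~\ref{L.branch} none of its colours lies in $\bigcup_i A_{R_i}$. These colours are dense in $Z$, so (2) holds. Conversely, if (2) holds, choose a countable $D\subseteq Z\setminus\bigcup_i A_{R_i}$ dense in $Z$. Then $M_D$ omits every $\bt_{R_i}$.
\end{proof}

\section{Complexity of sets of omissible types}

\subsection{Upper bounds}
The following bounds appear in \cite[\S 3.1]{FM}. We include the routine proof.

\begin{lemma}\label{L.upper}
Let $\bfT$ be a theory in a countable relational language. The $n$-types omitted in a given separable model of $\bfT$ form a $\bPi^1_1$ set, and the omissible $n$-types form a $\bSigma^1_2$ set.
\end{lemma}

\begin{proof}
Let $S_\omega(\bfT)$ be the compact metrizable space of complete types in the variables $v_j$, $j\in\omega$. Call $p\in S_\omega(\bfT)$ a \emph{code} if it is the type of a dense sequence in a model $N_p$; this model is unique up to isomorphism. By the Tarski--Vaught test (\cite[Proposition~4.5]{BYBHU}), $p$ is a code if and only if
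\[
\inf_{j\in\omega}\varphi(\bar v,v_j)^p=\bigl(\inf_w\varphi(\bar v,w)\bigr)^p
\]
for all $\varphi$ in a fixed countable uniformly dense set of formulas. So the codes form a Borel set.

The model $N_p$ realizes $\bt\in S_n^-(\bfT)$ if and only if there are $q\in S_n(\bfT)$ and a sequence $(\bar w_k)$ of $n$-tuples of the variables $v_j$ such that $q\in\bt$, $d(\bar w_k,\bar w_{k+1})^p\leq 2^{-k}$ for all $k$, and the $n$-types that $p$ assigns to $\bar w_k$ converge to $q$. These requirements are Borel in $(p,\bt,q,(\bar w_k))$. Hence
\[
\{(p,\bt): p\text{ is a code and $N_p$ omits }\bt\}
\]
is $\bPi^1_1$. The first set in the statement is a section of this set. By the L\"owenheim--Skolem theorem, the second is its projection.
\end{proof}

\subsection{The reduction}
For $C\subseteq\oo\times 2^\omega$ and $r\in\oo$ write $C_r=\{c:(r,c)\in C\}$.

\begin{lemma}\label{L.reduction}
Let $Z\subseteq 2^\omega$ be nonempty and closed, let $C\subseteq\oo\times2^\omega$ be $\bPi^1_1$, and let $n\geq 1$. There is a continuous $f\colon\oo\to S_n^-(\bfT_Z)$ such that $f(r)$ is omissible if and only if $C_r\cap Z$ is dense in $Z$.
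\end{lemma}

\begin{proof}
The complement of $C$ is the projection of the set of branches of a nonempty tree $W$ on $\omega\times 2\times\omega$. The tree
\[
R(r)=\{(u,s): (r\rs |s|,u,s)\in W\}
\]
depends continuously on $r$, and $A_{R(r)}=2^\omega\setminus C_r$. For $n=1$ take $f(r)=\bt_{R(r)}$ and apply Lemma~\ref{L.cont} and Theorem~\ref{T.criterion}.

For larger $n$ take the image of $\bt_{R(r)}$ under the continuous map $\tp(a)\mapsto\tp(a,\dots,a)$. This image depends continuously on $r$ and is realized in the same models as $\bt_{R(r)}$.
\end{proof}

\subsection{$\bPi^1_1$-completeness}
Fix any $c\in 2^\omega$. Let $M=M_{\{c\}}$ and $\bfT_0=\bfT_{\{c\}}$.

\begin{thm}\label{T.Pi}
An $n$-type is omissible in a model of $\bfT_0$ if and only if $M$ omits it. For every $n\geq 1$ the set of these types is $\bPi^1_1$-complete.
\end{thm}

\begin{proof}
Let $N\models\bfT_0$, and let $a_i=(c,x_i)$, for $i<n$, be elements of $M$. By Lemma~\ref{L.branch} there is $b_i\in N$ with label $a_i$. We claim that $\tp(\bar b)=\tp(\bar a)$. Fix a formula $\varphi(\bar v)$ and $0<\e<1$, and let $r=\varphi(\bar a)^M$. In $M$ the formula $\beta_k(\bar v)=\min_{i<n}V_{x_i\rs k}(v_i)$ defines the open $2^{-k}$-ball around $\bar a$. So for large $k$ the inequality
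\[
\sup_{\bar v}\min(\beta_k(\bar v),|\varphi(\bar v)-r|)\leq\e
\]
is true in $M$, and therefore in $N$. As $\beta_k$ holds at $\bar b$, we get $|\varphi(\bar b)^N-r|\leq\e$. This proves the claim, and with it the first assertion.

The set of omissible $n$-types is therefore $\bPi^1_1$ by Lemma~\ref{L.upper}. Any $\bPi^1_1$ set $B\subseteq\oo$ is a continuous preimage of it, by Lemma~\ref{L.reduction} with $C=B\times2^\omega$.
\end{proof}

\subsection{$\bSigma^1_2$-completeness}
Let $\bfT_1=\bfT_{2^\omega}$. Regard $2^\omega$ as a group under coordinatewise addition modulo $2$, and let $Q$ be the countable dense subgroup of eventually zero sequences.

\begin{thm}\label{T.Sigma}
For every $n\geq1$ the set of $n$-types omissible in a model of the complete theory $\bfT_1$ is $\bSigma^1_2$-complete.
\end{thm}

\begin{proof}
The set is $\bSigma^1_2$ by Lemma~\ref{L.upper}. Let $B\subseteq\oo$ be $\bSigma^1_2$. Since $\oo$ is homeomorphic to a $G_\delta$ subset of $2^\omega$, there is a $\bPi^1_1$ set $P\subseteq\oo\times 2^\omega$ such that $B=\{r: P_r\neq\emptyset\}$. The set
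\[
C=\bigcup_{e\in Q}\{(r,c+e): (r,c)\in P\}
\]
is again $\bPi^1_1$. Its section $C_r=P_r+Q$ is dense if $r\in B$ and empty otherwise. So the map given by Lemma~\ref{L.reduction} reduces $B$ to the set of omissible $n$-types.
\end{proof}

\section{Simultaneous and generic omission}

For a countable $D\subseteq2^\omega$, choose $R\in\cT$ with $A_R=2^\omega\setminus D$ and let $\bs(D)$ be the type $\bt_R$ over $\bfT_1$. By Theorem~\ref{T.criterion}, types $\bs(D_i)$, for $i\in I$, can be omitted together if and only if $\bigcap_i D_i$ is dense.

\subsection{Proof of Theorem~\ref{T.sim}}\label{S.cosets}
Let $Q_m$, for $m\in\omega$, be distinct cosets of $Q$. They are countable, dense and pairwise disjoint. For (1) take $\bs(Q_0)$ and $\bs(Q_1)$. For (2) take the types $\bs(D_k)$ with $D_k=\bigcup_{m\geq k}Q_m$. The sets $D_k$ are dense and decreasing, and their intersection is empty. \qed

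\subsection{Proof of Theorem~\ref{T.gen}}\label{S.generic}
We first recall the setting (\cite{BYI}, \cite[\S 4]{FM}). The members of $\bbP_{\bfT_1}$ are the open conditions $\psi(\bar d)<\e$ consistent with $\bfT_1$, where $\psi$ is any formula and $d_0,d_1,\dots$ are new constants. They are ordered by implication over $\bfT_1$. The generic model $M_G$ attached to a sufficiently generic filter $G$ is the model of $\bfT_1$ in which the $d_j$ are dense and all conditions in $G$ hold.

The type $\bs(Q)$ is omissible. By Lemma~\ref{L.branch}, it is realized in $M_G$ as soon as the colour of $d_0$ lies outside $Q$. It therefore suffices to show that, for each $m$, the conditions which imply $U_n(d_0)>1/2$ for some $n\geq m$ are dense.

Take a condition $\psi(d_0,\dots,d_k)<\e$ and choose $n\geq m$ such that $\psi$ is an $L_n$-formula. As $\bfT_1$ is complete, some tuple $\bar a$ in $M_Q$ satisfies this condition. Let $a'\in M_Q$ be obtained from $a_0=(c,x)$ by setting $c(n)=1$. Then $\pi_n(a')=\pi_n(a_0)$, so Lemma~\ref{L.iso} gives an automorphism of the $L_n$-reduct of $M_Q$ that sends $a_0$ to $a'$. The image of $\bar a$ satisfies both $\psi(\bar d)<\e$ and $U_n(d_0)>1/2$. Their conjunction is equivalent to a single open condition, which is the required extension. \qed

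\section{Concluding remarks}

All the $1$-types used above are quantifier-free, and $\bfT_0$ and $\bfT_1$ differ only in the set of available colours. With one colour there is nothing to choose, and omissibility is $\bPi^1_1$. With a Cantor set of colours a model has to choose which ones occur, and this choice supplies the existential quantifier in $\bSigma^1_2$.

Theorem~\ref{T.Sigma} shows that the upper bound of Lemma~\ref{L.upper} is attained by a complete theory. The broader part of \cite[Question~8.1]{FM}, which asks for all the complexities that can occur, is not settled here.

\end{document}
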